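\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A Direct Proof of $H^1$ Unconditional Uniqueness on $\T^4$]{A Direct Proof of Unconditional Uniqueness for the Energy-critical NLS on $\T^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of X.~Chen and Holmer that the cubic NLS on $\T^4$, focusing or defocusing, has at most one $C_tH^1_x$ solution with a given initial datum. We show that every such solution has a finite critical Strichartz norm, by measuring its frequencies up to $N$ on time intervals of length $\lambda N^{-2}$ and inducting on $\lambda$. Uniqueness then follows from an $L^2$-level estimate for the difference of two solutions. Apart from textbook inequalities, the only input is the linear Strichartz estimate on $\T^4$. The proof needs neither the Gross-Pitaevskii hierarchy, nor the $U$-$V$ spaces, nor any existence or stability theory.
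\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{aligned}
i\partial_t u&=-\Delta u\pm|u|^2u\quad\text{in }[0,T]\times\T^4,\\
u(0)&=u_0,
\end{aligned}
\end{equation}
where $\T^4=(\R/2\pi\Z)^4$. On $\R^4$, the rescaling $u\mapsto\mu u(\mu^2t,\mu x)$ preserves both the equation and the $\dot H^1$ norm, so the problem is energy-critical. The defocusing equation on $\R^4$ is globally well-posed by \cite{RV}. On $\T^4$, the local theory was developed in \cite{HTT1,KV} and the large data global theory in \cite{Y}. The periodic results give uniqueness in an auxiliary subspace of $C_tH^1_x$. Our purpose is to give a simpler proof of the following theorem of X.~Chen and Holmer, which removes that restriction.

\begin{theorem}[{\cite[Theorem 1.1]{CH2}}]\label{Thm:main}
Let $T>0$ and $u_0\in H^1(\T^4)$. For either sign, \eqref{NLS} has at most one distributional solution\footnote{By Sobolev embedding, $|u|^2u\in C_tL_x^{4/3}\subset C_tH_x^{-1}$. Such a solution therefore lies in $C^1_tH^{-1}_x$ and obeys Duhamel's formula in $H^{-1}$ from every initial time.} in $C([0,T];H^1(\T^4))$.
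\end{theorem}

Uniqueness without auxiliary spaces is called unconditional, after Kato \cite{Ka}. For the Euclidean energy-critical problem, it follows from the endpoint Strichartz estimate; see \cite[\S 16]{CKSTT}. That estimate is not available on the torus. The periodic theory runs on multilinear estimates, and these require space-time bounds which a $C_tH^1_x$ solution is not known in advance to have.

The first way around this difficulty was the Gross-Pitaevskii (GP) hierarchy. Herr and Sohinger \cite{HS} used it at subcritical regularities, including $H^s(\T^4)$ for all $s>1$, and Chen and Holmer \cite{CH1} used it for the energy-critical quintic equation on $\T^3$. (For a normal form approach to the subcritical problem, see Kishimoto \cite{Ki}.) In 2020, Chen and Holmer \cite{CH2} proved Theorem \ref{Thm:main}. They expand the hierarchy to arbitrary order and regroup the terms by an extended Klainerman-Machedon board game, so that trilinear estimates in the $U$-$V$ spaces $X^1$ and $X^{-1}$ can be iterated. Chen, Shen, and Zhang \cite{CSZ} carried this scheme over to energy-supercritical equations.

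In 2026, two works treated critical periodic problems without the hierarchy. Luo and Zheng \cite{LZ} proved unconditional uniqueness for the cubic NLS in $H^{1/2}(\T^3)$. They first show that every solution lies in $L^2_tL^6_x$, and then compare it with truncated flows, whose linearizations they bound in $H^{-1/2}$ by symplectic duality. Chen, Holmer, and Shen \cite[\S 2.1]{CHS} gave a second proof of Theorem \ref{Thm:main}, the simplest one that we know of. Starting from the high-low frequency estimates in $X^1$ and $X^{-1}$ of \cite[Lemmas 2.1 and 2.2]{CH2}, they construct the strong flow $\Phi$ and show that it propagates a frequency localization condition. They then prove that $\Phi$ is Lipschitz in $H^{-1}$ under this condition, and deduce that $\Phi(t-s)u(s)$ does not depend on $s$.

The proof below estimates the given solution directly. It involves no flow map and no existence theorem. One explicit Strichartz norm takes the place of the $U$-$V$ spaces and their embedding and duality theory. One trilinear estimate at the $L^2$ level, proved in a few lines, takes the place of the high and low frequency estimates in $X^{\pm1}$. The only result that we quote is the linear Strichartz estimate of \cite{BD,KV}, stated as Lemma \ref{Lem:Strichartz}, on which both earlier proofs also rest.

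\subsection{Outline of the Proof of Theorem \ref{Thm:main}}

In \S\ref{Sec:trilinear}, we build from $L^4_tL^3_x$ a norm $S$ at the $L^2$ level and its $H^1$ version $S^1$, and we prove the trilinear estimate. It shows at once that two solutions which are small in $S^1$ and have the same datum coincide. The problem is thus to bound an arbitrary solution in $S^1$. The usual bootstrap cannot start, because $\|u\|_{S^1(I)}$ might be infinite on every interval $I$.

In \S\ref{Sec:setup}, we bootstrap the quantity
\begin{equation*}
B(\lambda)=\sup\big\{\|P_{\le N}u\|_{S^1(I)}:\ |I|\le\lambda N^{-2}\big\}
\end{equation*}
instead, the supremum being over both $N$ and $I$. It is finite by Sobolev embedding alone, and it at most doubles when $\lambda$ does. If the free evolutions are of size $\varepsilon$, then $B(\lambda)\le\varepsilon+CB(\lambda)^3$ with $C$ independent of $\lambda$. Hence $B(\lambda)$ stays small as $\lambda\to\infty$, which is the desired bound.

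This cubic inequality is proved in \S\ref{Sec:estimates}. The equation for $P_{\le N}u$ involves frequencies $K>N$, which $B(\lambda)$ controls only on shorter intervals. Adding up $(K/N)^2$ such intervals costs $(K/N)^{1/2}$ in $L^4_t$. On each of them, however, the frequency $K$ part of $u$ has size $K^{-5/6}B(\lambda)$ in $L^4_tL^3_x$. The sum over $K$ converges because $\frac56>\frac12$.

The new ingredient is the bootstrap on $B(\lambda)$; the tools around it are borrowed. The decomposition into frequency cubes goes back to Bourgain \cite{B}, and we use it as in \cite{HTT,KV,CH2}. Square sums of space-time norms over such cubes also occur in the function spaces of Kwak and Kwon \cite{KK}. The proof of Lemma \ref{Lem:Duhamel} is the bisection argument of Christ and Kiselev \cite{CK}, in a form close to the embedding $V^p\subset U^q$ of Koch and Tataru \cite{KT}. Summing Strichartz estimates over frequency dependent time intervals is familiar from \cite{BGT,KTz}, and is applied to uniqueness problems in \cite{Ki2,LZ}, at the fixed time scale $N^{-1}$. Improving a Strichartz bound by an induction over scales is in the spirit of Dodson's long-time Strichartz estimates \cite{D}.

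\section{A Trilinear Estimate in a Strichartz Space}\label{Sec:trilinear}

The letters $K,M,N$ denote numbers in $\{1,2,4,\dots\}$, and all implicit constants are absolute. For $A\subset\Z^4$, let $P_A$ be the sharp Fourier projection onto $A$. We write $f_{\le N}=P_{\le N}f$ for the projection onto $\{|\xi|_\infty\le N\}$, and we set $f_{>N}=f-f_{\le N}$, $f_1=f_{\le1}$, and $f_N=f_{\le N}-f_{\le N/2}$ for $N\ge2$. Bernstein's inequalities state that, for $1\le p\le q\le\infty$ and $|\alpha|\le1$,
\begin{equation*}
\|\partial^\alpha f_{\le N}\|_{L^q}\lesssim N^{|\alpha|+\frac4p-\frac4q}\|f_{\le N}\|_{L^p},
\qquad
N\|f_N\|_{L^p}\lesssim\|\nabla f_N\|_{L^p}\quad(N\ge2).
\end{equation*}
Space-time norms are taken over $I\times\T^4$, where $I=[t_0,t_1]$ always has length at most $1$. The Duhamel integral on $I$ is
\begin{equation*}
\D G(t)=\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds.
\end{equation*}

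For a finite nonempty set $A\subset\Z^4$, put $d(A)=1+\max_{\xi,\eta\in A}|\xi-\eta|_\infty$. We define
\begin{equation*}
\|w\|_{S(I)}=\sup_{\mathcal A}\Big(\sum_{A\in\mathcal A}d(A)^{-\frac13}\|P_Aw\|_{L^4_tL^3_x}^2\Big)^{\frac12},
\qquad
\|w\|_{S^1(I)}=\sum_{|\alpha|\le1}\|\partial_x^\alpha w\|_{S(I)},
\end{equation*}
where $\mathcal A$ runs over all finite families of pairwise disjoint, finite, nonempty subsets of $\Z^4$. The value $+\infty$ is allowed.

Three properties can be read off from the definition. Replacing each $A$ by $-A$ or by $A\cap E$ gives
\begin{equation}\label{E:proj}
\|\overline w\|_S=\|w\|_S,\qquad\|P_Ew\|_S\le\|w\|_S\quad\text{for all }E\subset\Z^4.
\end{equation}
If $I$ is partitioned into finitely many intervals $J$, then $\ell^2\subset\ell^4$ gives
\begin{equation}\label{E:split}
\|w\|_{S(I)}^2\le\sum_J\|w\|_{S(J)}^2,
\qquad\text{and so}\qquad
\|w\|_{S^1(I)}\le\sum_J\|w\|_{S^1(J)}.
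\end{equation}
Lastly, each family $\mathcal A$ involves only finitely many frequencies. So if every Fourier coefficient of $w_n$ converges uniformly on $I$ to that of $w$, then
\begin{equation}\label{E:Fatou}
\|w\|_S\le\liminf_{n\to\infty}\|w_n\|_S.
\end{equation}

We will test the norm on cubes and on dyadic shells. Let $\mathcal Q_N$ be the tiling of $\Z^4$ by the translates of $\{|\xi|_\infty\le N\}$ under $(2N+1)\Z^4$, and write
\begin{equation*}
[f]_N=\Big(\sum_{Q\in\mathcal Q_N}\|P_Qf\|_{L^3_x}^2\Big)^{\frac12},
\qquad
c_N(w)=N^{\frac56}\|w_N\|_{L^4_tL^3_x}.
\end{equation*}
Taking $\mathcal A\subset\mathcal Q_N$ and using Minkowski's inequality, we get
\begin{equation}\label{E:cubes}
\big\|[w(t)]_N\big\|_{L^4_t}\lesssim N^{\frac16}\|w\|_S.
\end{equation}
Taking $\mathcal A$ to consist of dyadic shells and using Bernstein's inequalities, we get
\begin{equation}\label{E:shells}
\sum_Nc_N(w)^2\lesssim\|w\|_{S^1}^2,
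\qquad
\|w_N\|_{L^4_tL^\infty_x}\lesssim N^{\frac12}c_N(w).
\end{equation}

Here is the main estimate of this section.

\begin{lemma}\label{Lem:trilinear}
If $a,b,w\in L^\infty(I;H^1)$ and the norms on the right are finite, then
\begin{equation*}
\|\D(abw)\|_{S(I)}\lesssim\|a\|_{S^1(I)}\|b\|_{S^1(I)}\|w\|_{S(I)}.
\end{equation*}
\end{lemma}

Its proof needs a homogeneous and an inhomogeneous linear estimate. Both come from the case $d=4$, $p=\frac{10}3$ of \cite[Theorem 1.1]{KV}, which is based on the $\ell^2$-decoupling theorem \cite{BD}.

\begin{lemma}[Strichartz estimate on $\T^4$ \cite{BD,KV}]\label{Lem:Strichartz}
For all $N$ and all $f\in L^2(\T^4)$,
\begin{equation*}
\|e^{it\Delta}f_{\le N}\|_{L^{10/3}(I\times\T^4)}\lesssim N^{\frac15}\|f\|_{L^2}.
\end{equation*}
\end{lemma}

\begin{corollary}\label{Cor:free}
We have
\begin{equation}\label{E:free}
\|e^{it\Delta}f\|_S\lesssim\|f\|_{L^2},\qquad\|\D G\|_S\lesssim\|G\|_{L^1_tL^2_x},
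\end{equation}
and, for every $M$,
\begin{equation}\label{E:small}
\|e^{i(t-t_0)\Delta}f\|_{S^1(I)}\lesssim|I|^{\frac14}M^{\frac23}\|f\|_{H^1}+\|f_{>M}\|_{H^1}.
\end{equation}
\end{corollary}

\begin{proof}
Given $A$, pick $\xi_0\in A$. The Galilean identity
\begin{equation*}
\big|e^{it\Delta}(e^{ix\cdot\xi_0}g)\big|(x)=\big|e^{it\Delta}g\big|(x-2t\xi_0)
\end{equation*}
lets us apply Lemma \ref{Lem:Strichartz} to $P_Af$ with $N\sim d(A)$. By H\"older's inequality,
\begin{equation*}
\|e^{it\Delta}P_Af\|_{L^4_tL^3_x}
\le\|e^{it\Delta}P_Af\|_{L^{10/3}_{t,x}}^{\frac56}\|e^{it\Delta}P_Af\|_{L^\infty_tL^2_x}^{\frac16}
\lesssim d(A)^{\frac16}\|P_Af\|_{L^2}.
\end{equation*}
Square summing over $A\in\mathcal A$ gives the first estimate in \eqref{E:free}, and the second follows by Minkowski's integral inequality. For \eqref{E:small}, apply \eqref{E:free} to $\partial^\alpha f_{>M}$. For $g=\partial^\alpha f_{\le M}$, use instead $d(A)\ge1$ and Bernstein's inequality $\|e^{i(t-t_0)\Delta}P_Ag\|_{L^3}\lesssim M^{2/3}\|P_Ag\|_{L^2}$.
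\end{proof}

\begin{lemma}\label{Lem:Duhamel}
Fix $N$, and let $G\in L^1(I;L^2)$ and $0\le m\in L^{4/3}(I)$. Suppose that, for almost every $t\in I$,
\begin{equation*}
|\langle G(t),g\rangle|\le m(t)\,[g]_N\quad\text{for all trigonometric polynomials }g.
\end{equation*}
Then $\|\D G\|_{S(I)}\lesssim N^{\frac16}\|m\|_{L^{4/3}(I)}$.
\end{lemma}

\begin{proof}
We may assume $\int_Im^{4/3}=1$. By \eqref{E:cubes} and \eqref{E:free}, $\|[e^{is\Delta}g]_N\|_{L^4_s}\lesssim N^{1/6}\|g\|_{L^2}$. Duality and H\"older's inequality therefore give, for every interval $J\subset I$,
\begin{equation}\label{E:increment}
\Big\|\int_Je^{-is\Delta}G(s)\,ds\Big\|_{L^2}\lesssim N^{\frac16}\|m\|_{L^{4/3}(J)}.
\end{equation}
Bisect $I$ repeatedly, so that the $k$-th generation consists of $2^k$ intervals $J$, each with $\int_Jm^{4/3}=2^{-k}$. Put $W(t)=e^{-it\Delta}\D G(t)$. Let $W_k$ be the step function which, on each interval of the $k$-th generation, equals the value of $W$ at the left endpoint. Then $W_0=0$, and by \eqref{E:increment},
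\begin{equation*}
\sup_{t\in I}\|W(t)-W_k(t)\|_{L^2}\lesssim N^{\frac16}2^{-\frac{3k}4}.
\end{equation*}
Thus, on each interval of the $k$-th generation, $e^{it\Delta}(W_k-W_{k-1})$ is a free solution with $L^2$ norm $\lesssim N^{1/6}2^{-3k/4}$. By \eqref{E:Fatou}, \eqref{E:split}, and \eqref{E:free},
\begin{equation*}
\|\D G\|_S\le\sum_{k\ge1}\|e^{it\Delta}(W_k-W_{k-1})\|_S
\lesssim N^{\frac16}\sum_{k\ge1}2^{\frac k2}\,2^{-\frac{3k}4}\lesssim N^{\frac16}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Lemma \ref{Lem:trilinear}}

Let $M\le N$ and $V=a_Nb_M$. The frequencies of $V$ satisfy $|\xi|_\infty\le2N$. Hence, for $Q,Q'\in\mathcal Q_N$, the pairing $\langle VP_Qw,P_{Q'}g\rangle$ vanishes unless $Q'$ is one of the $3^4$ cubes equal or adjacent to $Q$. By H\"older in $x$ and Cauchy-Schwarz in $Q$,
\begin{equation*}
|\langle V(t)w(t),g\rangle|\lesssim\|V(t)\|_{L^3}\,[w(t)]_N\,[g]_N.
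\end{equation*}
Lemma \ref{Lem:Duhamel}, followed by \eqref{E:cubes} and \eqref{E:shells}, now gives
\begin{align*}
\|\D(a_Nb_Mw)\|_S
&\lesssim N^{\frac16}\|a_N\|_{L^4_tL^3_x}\|b_M\|_{L^4_tL^\infty_x}\big\|[w]_N\big\|_{L^4_t}\\
&\lesssim\Big(\frac MN\Big)^{\frac12}c_N(a)\,c_M(b)\,\|w\|_S.
\end{align*}
For $M>N$, the same bound holds with $(N/M)^{1/2}$, by symmetry. Summing over $M,N\le K$ by Schur's test and \eqref{E:shells}, we obtain the claimed bound for $\D(a_{\le K}b_{\le K}w)$, uniformly in $K$. As $K\to\infty$, we have $a_{\le K}b_{\le K}w\to abw$ in $L^1_tL^{4/3}_x$, by $H^1\subset L^4$ and dominated convergence. So \eqref{E:Fatou} finishes the proof.\qed

\section{The A Priori Bound and the Proof of Theorem \ref{Thm:main} - Set Up}\label{Sec:setup}

\begin{theorem}\label{Thm:apriori}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $u\in C(I_0;H^1)$ solve the equation in \eqref{NLS} on a compact interval $I_0$ with $|I_0|\le1$, and let $0<\varepsilon\le\varepsilon_0$. If
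\begin{equation}\label{E:hyp}
\|e^{i(t-t_0)\Delta}u(t_0)\|_{S^1(I)}\le\varepsilon\quad\text{for every }I=[t_0,t_1]\subset I_0,
\end{equation}
then $\|u\|_{S^1(I_0)}\le2\varepsilon$.
\end{theorem}

The finiteness of $\|u\|_{S^1(I_0)}$ is part of the conclusion. We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $u,v\in C([0,T];H^1)$ be solutions with $u(0)=v(0)$, and let $\varepsilon\le\varepsilon_0$ be a small absolute constant. Both trajectories are compact in $H^1$, so
\begin{equation}\label{E:tail}
\sup_{t\in[0,T]}\big(\|u_{>M}(t)\|_{H^1}+\|v_{>M}(t)\|_{H^1}\big)\to0\quad\text{as }M\to\infty.
\end{equation}
In \eqref{E:small}, take first $M$ large and then $|I|$ small. This yields $\delta\in(0,1]$ such that $u$ and $v$ satisfy \eqref{E:hyp} on every $I_0\subset[0,T]$ with $|I_0|\le\delta$. By Theorem \ref{Thm:apriori}, both have $S^1(I_0)$ norm at most $2\varepsilon$. In particular, $w=u-v$ has finite $S(I_0)$ norm.

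If $w$ vanishes at the left endpoint of $I_0$, then on $I_0$,
\begin{equation*}
w=\mp i\D\big((|u|^2+|v|^2)w+uv\overline w\big).
\end{equation*}
Lemma \ref{Lem:trilinear} and \eqref{E:proj} give $\|w\|_{S(I_0)}\le C\varepsilon^2\|w\|_{S(I_0)}$. With $\varepsilon$ chosen so that $C\varepsilon^2<1$, we get $w=0$ on $I_0$. Finitely many consecutive intervals of length at most $\delta$ cover $[0,T]$, so $u=v$.
\end{proof}

We turn to Theorem \ref{Thm:apriori}. For $u$ as in its statement and $\lambda>0$, define
\begin{equation*}
B(\lambda)=\sup\big\{\|u_{\le N}\|_{S^1(I)}:\ N\ge1\text{ dyadic},\ I\subset I_0,\ |I|\le\lambda N^{-2}\big\}.
\end{equation*}
Cutting each interval in half, we see from \eqref{E:split} that
\begin{equation}\label{E:doubling}
B(2\lambda)\le2B(\lambda).
\end{equation}
For every $I\subset I_0$, Duhamel's formula, \eqref{E:hyp}, and \eqref{E:proj} give
\begin{equation}\label{E:DuhamelN}
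\|u_{\le N}\|_{S^1(I)}\le\varepsilon+\|\D P_{\le N}(|u|^2u)\|_{S^1(I)}.
\end{equation}
By \eqref{E:free}, the last term is $\lesssim|I|N^2\||u|^2u\|_{L^\infty_tH^{-1}_x}$. Sobolev embedding then yields
\begin{equation}\label{E:start}
B(\lambda)\le\varepsilon+C\lambda\|u\|^3_{L^\infty(I_0;H^1)}<\infty.
\end{equation}
The key point is that the same term also obeys a bound whose constant does not depend on $\lambda$.

\begin{proposition}\label{Prop:key}
There is an absolute constant $C_1$ such that, for all $\lambda>0$, all $N$, and all $I\subset I_0$ with $|I|\le\lambda N^{-2}$,
\begin{equation*}
\|\D P_{\le N}(|u|^2u)\|_{S^1(I)}\le C_1B(\lambda)^3.
\end{equation*}
\end{proposition}

We postpone the proof to \S\ref{Sec:estimates} and complete the argument.

\begin{proof}[Proof of Theorem \ref{Thm:apriori}]
Choose $\varepsilon_0$ with $64C_1\varepsilon_0^2\le1$. By \eqref{E:start}, $B(\lambda_0)\le2\varepsilon$ for some $\lambda_0>0$. Whenever $B(\lambda)\le2\varepsilon$, we have $B(2\lambda)\le4\varepsilon$ by \eqref{E:doubling}. Then \eqref{E:DuhamelN} and Proposition \ref{Prop:key} improve this to
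\begin{equation*}
B(2\lambda)\le\varepsilon+C_1(4\varepsilon)^3\le2\varepsilon.
\end{equation*}
By induction, $B(2^j\lambda_0)\le2\varepsilon$ for all $j\ge0$. Given $N$, take $j$ with $2^j\lambda_0\ge N^2$ to get $\|u_{\le N}\|_{S^1(I_0)}\le2\varepsilon$. Now let $N\to\infty$ and use \eqref{E:Fatou}.
\end{proof}

\section{The A Priori Bound - Actual Estimates}\label{Sec:estimates}

\begin{proof}[Proof of Proposition \ref{Prop:key}]
Write $B=B(\lambda)$, and split $u=\ell+h$ into its low and high frequency parts $\ell=u_{\le N}$ and $h=u_{>N}$. Since $\|\ell\|_{S^1(I)}\le B$, \eqref{E:shells} gives
\begin{equation}\label{E:low}
\|\ell\|_{L^4_tL^\infty_x}\lesssim\sum_{M\le N}M^{\frac12}B\lesssim N^{\frac12}B.
\end{equation}
For $K>N$, cut $I$ into $(K/N)^2$ equal intervals $J$. Then $|J|\le\lambda K^{-2}$, so $\|u_{\le K}\|_{S^1(J)}\le B$ for each $J$. For $K=4N$, this and \eqref{E:split} give
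\begin{equation}\label{E:mid}
\|u_{\le4N}\|_{S^1(I)}\le16B.
\end{equation}
For general $K$, \eqref{E:shells} gives $\|u_K\|_{L^4(J;L^3)}\lesssim K^{-5/6}B$. Adding the fourth powers over $J$ and then summing over $K$, we find that on $I$,
\begin{equation}\label{E:high}
\|h\|_{L^4_tL^3_x}\lesssim\sum_{K>N}\Big(\frac KN\Big)^{\frac12}K^{-\frac56}B\lesssim N^{-\frac56}B.
\end{equation}

Now expand the nonlinearity as
\begin{equation*}
|u|^2u=\big(|\ell|^2\ell+2|\ell|^2h+\ell^2\overline h\big)+R,
\qquad
R=2\ell|h|^2+\overline\ell h^2+|h|^2h.
\end{equation*}
The frequencies of $|\ell|^2$ and $\ell^2$ satisfy $|\xi|_\infty\le2N$. So, once $P_{\le N}$ is applied, we may replace $h$ by $h_{\le4N}$ inside the parentheses. Every factor there is then a Fourier projection of $u_{\le4N}$ or of its conjugate, and has $S^1(I)$ norm at most $16B$ by \eqref{E:proj} and \eqref{E:mid}. We discard $P_{\le N}$ by \eqref{E:proj}, use the product rule, and apply Lemma \ref{Lem:trilinear} with the differentiated factor, if there is one, in the role of $w$. This gives
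\begin{equation*}
\big\|\D P_{\le N}\big(|\ell|^2\ell+2|\ell|^2h+\ell^2\overline h\big)\big\|_{S^1(I)}\lesssim B^3.
\end{equation*}

It remains to treat $R$. Let $|\alpha|\le1$ and let $g$ be a trigonometric polynomial. The cube $\{|\xi|_\infty\le N\}$ belongs to $\mathcal Q_N$, so $\|g_{\le N}\|_{L^3}\le[g]_N$. At each time, H\"older's and Bernstein's inequalities yield
\begin{align*}
|\langle\partial^\alpha P_{\le N}R,g\rangle|
&\le3\|\ell\|_{L^\infty}\|h\|_{L^3}^2\|\partial^\alpha g_{\le N}\|_{L^3}+\|h\|_{L^3}^3\|\partial^\alpha g_{\le N}\|_{L^\infty}\\
&\lesssim\Big(N\|\ell\|_{L^\infty}\|h\|_{L^3}^2+N^{\frac73}\|h\|_{L^3}^3\Big)[g]_N.
\end{align*}
By Lemma \ref{Lem:Duhamel}, H\"older in time, \eqref{E:low}, and \eqref{E:high},
\begin{align*}
\|\D P_{\le N}R\|_{S^1(I)}
&\lesssim N^{\frac76}\|\ell\|_{L^4_tL^\infty_x}\|h\|_{L^4_tL^3_x}^2+N^{\frac52}\|h\|_{L^4_tL^3_x}^3\\
&\lesssim\big(N^{\frac76+\frac12-\frac53}+N^{\frac52-\frac52}\big)B^3=2B^3.
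\end{align*}
This proves Proposition \ref{Prop:key}, and with it Theorems \ref{Thm:apriori} and \ref{Thm:main}.
\end{proof}

\begin{remark}
Strong continuity in $H^1$ was needed only to bring the supremum in \eqref{E:tail} below an absolute constant. Everything else applies to solutions that are weakly continuous, and hence bounded, in $H^1$. So there is an absolute $\eta>0$ such that uniqueness holds among the solutions in $C([0,T];H^1_{\mathrm{weak}})$ with $\sup_t\|u_{>M}(t)\|_{H^1}\le\eta$ for some $M$. This recovers \cite[Corollary 3.2]{CH2}, with a threshold that no longer depends on the $H^1$ bound of the solution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

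\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{CH1} X. Chen and J. Holmer, \emph{The derivation of the $\T^3$ energy-critical NLS from quantum many-body dynamics}, Invent. Math. \textbf{217} (2019), 433--547.

\bibitem{CH2} X. Chen and J. Holmer, \emph{Unconditional uniqueness for the energy-critical nonlinear Schr\"odinger equation on $\T^4$}, Forum Math. Pi \textbf{10} (2022), e3; arXiv:2006.05915.

\bibitem{CHS} X. Chen, J. Holmer, and S. Shen, \emph{Uniqueness of global weak solutions for the defocusing energy-critical NLS}, arXiv:2611.14175.

\bibitem{CSZ} X. Chen, S. Shen, and Z. Zhang, \emph{The unconditional uniqueness for the energy-supercritical NLS}, Ann. PDE \textbf{8} (2022); arXiv:2104.06592.

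\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. (2) \textbf{167} (2008), 767--865.

\bibitem{D} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{HS} S. Herr and V. Sohinger, \emph{Unconditional uniqueness results for the nonlinear Schr\"odinger equation}, Commun. Contemp. Math. \textbf{21} (2019), 1850058.

\bibitem{HTT} S. Herr, D. Tataru, and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

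\bibitem{HTT1} S. Herr, D. Tataru, and N. Tzvetkov, \emph{Strichartz estimates for partially periodic solutions to Schr\"odinger equations in $4d$ and applications}, J. Reine Angew. Math. \textbf{690} (2014), 65--78.

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations. II. $H^s$-solutions and unconditional well-posedness}, J. Anal. Math. \textbf{67} (1995), 281--306.

\bibitem{KV} R. Killip and M. Vi\c{s}an, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016), 445--472.

\bibitem{Ki} N. Kishimoto, \emph{Unconditional local well-posedness for periodic NLS}, J. Differential Equations \textbf{274} (2021), 766--787.

\bibitem{Ki2} N. Kishimoto, \emph{Unconditional uniqueness for the derivative nonlinear Schr\"odinger equation by normal form approach}, arXiv:2508.09740.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

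\bibitem{KTz} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no. 26, 1449--1464.

\bibitem{KK} B. Kwak and S. Kwon, \emph{Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus}, arXiv:2411.17147.

\bibitem{LZ} Y. Luo and J. Zheng, \emph{Unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\T^3)$}, arXiv:2610.34733.

\bibitem{RV} E. Ryckman and M. Vi\c{s}an, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{Y} H. Yue, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation on $\T^4$}, arXiv:1805.09816.

\end{thebibliography}

\end{document}
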